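# Base extension, twists and fields of definition of arbitrary abelian varieties over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marseglia described base extension of isotypic ordinary abelian varieties over finite fields as restriction of scalars of lattices. We prove such a description for all abelian varieties over finite fields, using orders computed from the Weil polynomial. It yields algorithms for isomorphism classes, base extensions, twists and fields of definition in every isogeny class. We also determine exactly which fields of moduli and sets of fields of definition occur. In particular, an abelian variety can have arbitrarily many minimal fields of definition.

## 1. Introduction

Fix a prime $p$. Write $k_a=\mathbb F_{p^a}$, $\bar k=\overline{\mathbb F}_p$ and $\bar A=A\otimes\bar k$. Abelian varieties are unpolarized. The Frobenius endomorphism of $A$ is $\pi_A$, with characteristic polynomial $h_A$. A *lattice* over an order is a left module that is free of finite rank over $\mathbb Z$.

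### Previous results

Marseglia [M1, Theorem 4.1, Corollary 4.2] treats ordinary isogeny classes with polynomial $h^t$, $h$ irreducible, and certain squarefree $h$. He shows that Deligne's equivalence [D] turns base extension into restriction of scalars along $\mathbb Z[\pi^r,q^r/\pi^r]\subset\mathbb Z[\pi,q/\pi]$. He deduces algorithms for twists and for descent to subfields. Howe and Lauter [HL, §5] study descent of ordinary isogeny classes. Vogt [V] uses twisted group rings to study varieties that become isogenous to a power of an elliptic curve.

Over one fixed finite field, Centeleghe and Stix [CS] describe all abelian varieties by lattices over the endomorphism ring of an auxiliary variety. Rybakov [Ry] recently gave explicit versions, using orders in cyclic algebras.

Algorithms listing isomorphism classes are known for ordinary classes and for classes over $\mathbb F_p$ without real Weil numbers [M2]. Bergström, Karemaker and Marseglia [BKM] cover all classes with commutative endomorphism algebra, and leave the noncommutative case for future work.

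### New results

Let $n\ge1$, and let $w$ be a finite Galois-stable set of Weil $p^n$-numbers. If $w$ contains a real number, we take $n$ even. This is no restriction, since we may double $n$ and square the elements of $w$.

For $a\mid n$, let $\mathrm{AV}_a$ be the category of abelian varieties $A/k_a$ such that the Frobenius eigenvalues of $A\otimes k_n$ lie in $w$. Any finite collection of abelian varieties over finite fields of characteristic $p$ is covered by some pair $(n,w)$. Put
$$f=\prod_{x\in w}(X-x),\qquad K_a=\mathbb Q[X]/(f(X^{n/a})),\qquad \pi_a=\text{the class of }X.$$
For $a\mid b\mid n$, embed $K_b$ in $K_a$ by $\pi_b\mapsto\pi_a^{b/a}$. Write $K=K_n$ and $\pi=\pi_n$. Let $N=n$, except that $N=2n$ if $p=2$ and $8\mid n$.

**Theorem A.** From $(p,n,w)$ one can compute a cyclic algebra $D$ of degree $N$ over $K$, an order $S\subset D$, and a two-sided ideal $\mathfrak F\subset S$ with $\mathfrak F^n=\pi S$, with the following property. For $a\mid n$, define the order
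$$S_a=\bigoplus_{i=0}^{n/a-1}\mathfrak F^{ai}\,\pi_a^{-i}\ \subset\ D\otimes_KK_a .$$
There are anti-equivalences $T_a:\mathrm{AV}_a\to\{S_a\text{-lattices}\}$ such that, for $a\mid b\mid n$:

1. $T_a(A)$ has rank $2N\dim A$, and $\pi_a$ acts as $T_a(\pi_A)$, with characteristic polynomial $h_A^N$.
2. $S_b\subset S_a$, and base extension from $k_a$ to $k_b$ is restriction of scalars: $T_b(A\otimes k_b)=T_a(A)|_{S_b}$, functorially in $A$.
3. Weil restriction from $k_b$ to $k_a$ corresponds to $S_a\otimes_{S_b}-$, and $T_a(A^{(p)})\cong\mathfrak F\,T_a(A)$.

This removes the hypotheses "ordinary" and "isotypic" from the main theorem of [M1]. Taking $\mathbb Z$-duals gives a covariant version.

A *twist* of $A/k_a$ is a variety $B/k_a$ with $\bar B\cong\bar A$. We say that $A$ *descends* to a subfield $k_c$ if $A\cong B\otimes k_a$ for some $B/k_c$. For $X/\bar k$, a finite field is a *field of definition* if $X$ has a model over it. The *field of moduli* is $k_m$, where $m\mathbb Z=\{c: X^{(p^c)}\cong X\}$.

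**Theorem B.** There is an algorithm which takes $r\geq1$ and the Weil polynomial of an arbitrary isogeny class over $k_a$, and computes the following, with varieties represented by their lattices:

1. the isomorphism classes in the isogeny class;
2. the base extension map to isomorphism classes over $k_{ar}$;
3. for each $A$ in the class, all descents of $A$ to subfields of $k_a$;
4. for each $A$, all twists of $A$, in every isogeny class and of every degree;
5. for each $A$, the field of moduli and all minimal fields of definition of $\bar A$.

One cannot speak of *the* minimal field of definition in general.

**Theorem C.** Every abelian variety over $\bar k$ has finitely many minimal fields of definition, and each contains the field of moduli.

Conversely, let $m\ge1$ and let $a_1,\dots,a_s$ ($s\ge1$) be positive multiples of $m$. There is an ordinary abelian variety over $\bar k$ with field of moduli $k_m$ that has a model over $k_c$ if and only if some $a_i$ divides $c$. It also has a model over a finite field containing all the $k_{a_i}$ which descends to a subfield $k_c$ if and only if some $a_i$ divides $c$.

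The single equivalence $T_n$ is a variant of those in [CS] and [Ry]. The Morita argument is that of [CS]. The use of a cyclic number field, in which $p$ need not be inert, follows [Ry]. The auxiliary element $\varepsilon$ of §3 lets us treat all Weil numbers uniformly in degree $N$. To my knowledge, the compatible system $(S_a,T_a)$, Theorem B in this generality, and Theorem C are new. The algorithms are exact and terminate, but I make no claim about their running time.

## 2. Standard facts

A subscript $\ell$ denotes $\otimes\mathbb Z_\ell$. Let $R=\mathbb Z[\pi,p^n/\pi]\subset K$, and let $W=W(k_n)$, with Frobenius $\sigma$. Consider the cyclic algebra
$$\bigoplus_{i=0}^{n-1}(K\otimes W)F^i,\qquad Fx=\sigma(x)F,\quad F^n=\pi .$$
Let $\mathcal D$ be the order in it generated by $W$, $F$ and $pF^{-1}$. It contains $R_p$, and $F\mathcal D=\mathcal DF$. Put $\Lambda_p=\mathcal D$, and $\Lambda_\ell=R_\ell$ for $\ell\ne p$.

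For $A\in\mathrm{AV}_n$, let $H_p(A)$ be the contravariant Dieudonné module, and let $H_\ell(A)$ be the dual of the Tate module for $\ell\neq p$. These are $\Lambda_\ell$-modules. Write $\mathrm{Fr}^a:A\to A^{(p^a)}$ for the relative Frobenius. We use the following facts [T1, T2, Wa, WM].

**(F1)** Conjugacy classes of Weil $p^n$-numbers $x$ correspond to simple isogeny classes $B_x$ over $k_n$. The algebra $\mathrm{End}^0(B_x)$ is a central division algebra over $\mathbb Q(x)$. Its invariants are $1/2$ at real places, $0$ at finite places not above $p$, and $v(x)[\mathbb Q(x)_v:\mathbb Q_p]/v(p^n)\in\frac1n\mathbb Z$ at $v\mid p$. If $s_x$ is its index, then $h_{B_x}$ is the $s_x$-th power of the minimal polynomial of $x$.

**(F2)** For every prime $\ell$, including $p$, we have $\mathrm{Hom}(A,B)_\ell=\mathrm{Hom}_{\Lambda_\ell}(H_\ell B,H_\ell A)$.

**(F3)** Every family of full $\Lambda_\ell$-lattices in the spaces $H_\ell(A)\otimes\mathbb Q$, almost all equal to $H_\ell(A)$, comes from a variety quasi-isogenous to $A$.

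**(F4)** The image of $H_p(\mathrm{Fr}^a)$ is $F^aH_p(A)$.

We also use Weil descent in the following familiar form.

**Lemma 1.** Let $a\mid n$. The functor $A\mapsto(A\otimes k_n,\pi_A)$ is an equivalence from abelian varieties over $k_a$ to pairs $(X,\varphi)$, where $X$ is an abelian variety over $k_n$ and $\varphi\in\mathrm{End}(X)$ satisfies
$$\ker\varphi=\ker\mathrm{Fr}^a,\qquad \varphi^{n/a}=\pi_X .$$

*Proof.* Put $q=p^a$ and $r=n/a$. The first condition says that $\varphi=u\circ\mathrm{Fr}^a$ for a unique isomorphism $u:X^{(q)}\to X$. Naturality of Frobenius gives
$$\varphi^r=u\circ u^{(q)}\circ\cdots\circ u^{(q^{r-1})}\circ\pi_X.$$
So the second condition is the cocycle condition making $u$ a descent datum for $k_n/k_a$. A homomorphism commutes with the maps $\varphi$ exactly when it respects the descent data. Galois descent is effective for abelian varieties. ∎

## 3. The order $S$

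### Choice of a cyclic field

Put $m_0=p\,[\mathcal O_K:R]$. Choose a cyclic field $C/\mathbb Q$ of degree $N$ such that:

- every prime dividing $m_0$ is unramified in $C$;
- $p$ has residue degree $n$;
- $C$ is imaginary if $n$ is even.

Such a field exists by the Grunwald–Wang theorem [AT, Ch. X, Theorem 5]. Over $\mathbb Q$, it says that finitely many local characters $\chi_v$, whose orders have least common multiple $n$, extend to a global character of order $n$. The only exception is when $8\mid n$, a character $\chi_2$ is prescribed, and $\chi_2(2^{n/2})\ne1$; then one obtains order $2n$. We prescribe an unramified character of order $n$ at $p$, trivial characters at the other primes dividing $m_0$, and the sign character at infinity if $n$ is even. One finds $C$ by enumerating Dirichlet characters.

Put $e=N/n$. Choose a generator $\tau$ of $\mathrm{Gal}(C/\mathbb Q)$ such that $\tau^e$ is the Frobenius at $p$. Choose a prime $\mathfrak p$ of $C$ above $p$.

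### Choice of a cyclic algebra

Choose $\varepsilon\in\mathcal O_K$ such that:

(i) $\varepsilon\equiv1\pmod{m_0\mathcal O_K}$;

(ii) $\pi\varepsilon$ is the $N$-th power of a unit of $\mathcal O_{K,\ell}$ for every $\ell$ ramified in $C$;

(iii) $\pi\varepsilon<0$ at every real place of $K$;

(iv) in each field factor of $K$, the component of $\varepsilon$ generates a prime ideal.

Since $\pi$ is a unit away from $p$, conditions (i)–(iii) can be ensured by prescribing signs and an invertible residue class. Every ray class contains a prime, so $\varepsilon$ exists and can be found by search. By (i), $\varepsilon\in R$. By (i) and (ii), the integer $\delta=\mathrm{disc}(C)\,\mathrm N_{K/\mathbb Q}(\varepsilon)$ is prime to $m_0$.

Define
$$D=\bigoplus_{i=0}^{N-1}(K\otimes C)\,G^i,\qquad Gx=\tau(x)G,\qquad G^N=\pi\varepsilon .$$
Let $S'$ be the subring generated by $R\otimes\mathcal O_C$, $G$ and $\varepsilon\mathfrak pG^{-1}$. Put $d_p=e$, and $d_\ell=N$ for $\ell\ne p$.

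**Lemma 2.** The ring $S'$ is an order. For every prime $\ell\nmid\delta$ there is an isomorphism of $R_\ell$-algebras $S'\otimes\mathbb Z_\ell\cong M_{d_\ell}(\Lambda_\ell)$. At $p$, it can be chosen to send $G^e$ to a unit times $\mathrm{diag}(F,\dots,F)$.

*Proof.* Let $\Gamma_\ell$ be the $\mathbb Z_\ell$-algebra with the same generators. For $\ell\neq p$ we have $\pi\in R_\ell^\times$ and $\varepsilon G^{-1}=\pi^{-1}G^{N-1}$. Hence
$$\Gamma_\ell=\bigoplus_{i<N}(R_\ell\otimes\mathcal O_C)G^i.$$

If $\ell\nmid\delta$, then $R_\ell\otimes\mathcal O_C$ is a finite étale Galois algebra over $R_\ell$, which is a complete semilocal ring with finite residue fields. Its norm is therefore surjective on units. For such $\ell\ne p$, we can rescale $G$ by a unit so that $G^N=1$. Then
$$\Gamma_\ell\cong\mathrm{End}_{R_\ell}(R_\ell\otimes\mathcal O_C)\cong M_N(R_\ell).$$

At $p$, choose $u\in(R_p\otimes\mathcal O_C)^\times$ of norm $\varepsilon$, and put $G_1=u^{-1}G$. Then $G_1^N=\pi$. Let $\eta_i=\tau^i(\eta_0)$, for $0\le i<e$, be the primitive idempotents of $\mathcal O_{C,p}\cong W^e$, numbered so that $\eta_{e-1}$ corresponds to $\mathfrak p$. The algebra $\Gamma_p$ is generated by
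$$R_p\otimes\mathcal O_C,\qquad G_1,\qquad \eta_iG_1^{-1}\ \ (i<e-1),\qquad p\,\eta_{e-1}G_1^{-1}.$$
It therefore contains the matrix units $E_{ij}=G_1^i\eta_0G_1^{-j}$ for $0\le i,j<e$.

The element $F=\eta_0G_1^e$ is $\sigma$-semilinear and satisfies $F^n=\eta_0\pi$. This identifies the corner $\eta_0D_p\eta_0$ with $\mathcal D\otimes\mathbb Q$. The matrix entries of the listed generators are the elements of $R_p\otimes W$, together with $F$ and $pF^{-1}$. Thus $\Gamma_p=M_e(\mathcal D)$, and $G_1^e=\mathrm{diag}(F,\dots,F)$.

The $\Gamma_\ell$ are the completions of a global order containing $S'$. So $S'$ is an order, and its completions are the $\Gamma_\ell$. ∎

Compute a maximal order $\mathcal M\supset S'$, using [IR], and define
$$S=\mathcal M\cap S'[1/\delta],\qquad \mathfrak F=SG^e+pS .$$
By Lemma 2, the completion of $\mathfrak F$ is $M_e(F\mathcal D)$ at $p$, and it is the unit ideal elsewhere. So $\mathfrak F$ is an invertible two-sided ideal with $\mathfrak F^n=\pi S$.

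**Proposition 3.** There is $P\in\mathrm{AV}_n$ with $\mathrm{End}(P)=S$ and $\pi_P=\pi$ such that $T=\mathrm{Hom}(-,P)$ is an anti-equivalence from $\mathrm{AV}_n$ to $S$-lattices. Functorially in $A$, we have
$$T(A)_\ell\cong H_\ell(A)^{d_\ell}.\tag{1}$$
The map $T(\mathrm{Fr}^a)$ is injective, with image $\mathfrak F^aT(A)$.

*Proof.* By (F1) and the parity assumption, $s_x\mid n$ for all $x\in w$. So there is $P_0\in\mathrm{AV}_n$ with Weil polynomial $f^N$, and $\mathcal E=\mathrm{End}^0(P_0)$ has degree $N$ over its centre $K$.

By (F2) and a dimension count at each place of $K$, the module $H_\ell(P_0)\otimes\mathbb Q$ is free of rank $d_\ell$ over $\Lambda_\ell\otimes\mathbb Q$. Consequently $\mathcal E_\ell\cong M_{d_\ell}(\Lambda_\ell)\otimes\mathbb Q$.

We compare $D$ with $\mathcal E$ place by place.

- Above $p$, they are isomorphic by Lemma 2.
- At real places, both are nonsplit. For $D$ this follows from (iii), because $C$ is imaginary.
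- At a finite place not dividing $p\varepsilon$, both are split. For $D$, either (ii) applies, or $C$ is unramified there and $\pi\varepsilon$ is a unit.

By (iv), only one place remains in each field factor of $K$. The local invariants sum to zero, so they agree there too. We may therefore identify $D=\mathcal E$ as $K$-algebras.

For $\ell\mid\delta$, the algebra $D_\ell$ is now known to be split, and both $R_\ell$ and $S\otimes\mathbb Z_\ell$ are maximal. Hence
$$S\otimes\mathbb Z_\ell\cong M_{d_\ell}(\Lambda_\ell)\quad\text{for every }\ell.$$

Let $X_\ell$ be the module of row vectors $\Lambda_\ell^{d_\ell}$, a $(\Lambda_\ell,S)$-bimodule. The bimodules $X_\ell\otimes\mathbb Q$ and $H_\ell(P_0)\otimes\mathbb Q$ are isomorphic, because at each place of $K$ they are modules of equal dimension over a central simple algebra. For almost all $\ell$, the lattice $H_\ell(P_0)$ is $S$-stable and $R_\ell$ is maximal, so $H_\ell(P_0)\cong X_\ell$ by Morita equivalence. Apply (F3) at the remaining primes to obtain $P$ with $H_\ell(P)\cong X_\ell$ for all $\ell$.

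Now (F2) gives $\mathrm{End}(P)=S$. It also gives (1), with $M_{d_\ell}(\Lambda_\ell)$ acting on column vectors. By (F2) and Morita equivalence, $T$ is fully faithful.

Let $M$ be an $S$-lattice. Then $M\otimes\mathbb Q$ is a direct summand of a free $D$-module, so we can identify it with $T(A)\otimes\mathbb Q$ for an isogeny factor $A$ of a power of $P$. By Morita equivalence, $M_\ell=L_\ell^{d_\ell}$ for a $\Lambda_\ell$-lattice $L_\ell\subset H_\ell(A)\otimes\mathbb Q$, and $L_\ell=H_\ell(A)$ for almost all $\ell$. By (F3), $M$ is in the essential image of $T$.

The last assertion follows from (1) and (F4), since $\mathrm{Fr}^a$ has $p$-power degree. ∎

## 4. Proof of Theorem A

Let $X\in\mathrm{AV}_n$ and $M=T(X)$. Since $T$ is fully faithful, two isogenies with source $X$ have the same kernel exactly when their images in $M$ agree. Proposition 3 therefore gives, for $\varphi\in\mathrm{End}(X)$ and any $c\geq1$,
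$$\ker\varphi=\ker\mathrm{Fr}^c\iff T(\varphi)M=\mathfrak F^cM.\tag{2}$$

Fix $a\mid n$ and put $r=n/a$. By Lemma 1 and (2), the functor
$$A\longmapsto\big(T(A\otimes k_n),\,T(\pi_A)\big)$$
is an anti-equivalence from $\mathrm{AV}_a$ to pairs $(M,\phi)$, where $M$ is an $S$-lattice and $\phi\in\mathrm{End}_S(M)$ satisfies
$$\phi^r=\pi,\qquad \phi M=\mathfrak F^aM.$$

Since $K_a=K[X]/(X^r-\pi)$, the first condition makes $M\otimes\mathbb Q$ a module over $D\otimes_KK_a$, with $\pi_a$ acting as $\phi$.

Put $J=\mathfrak F^a\pi_a^{-1}$. Then $J^r=\mathfrak F^n\pi^{-1}=S$, so $S_a=\bigoplus_{i<r}J^i$ is an order. The second condition reads $JM=M$. This is equivalent to $JM\subset M$, because that inclusion gives
$$M=J^rM\subset JM\subset M.$$
Thus the pairs $(M,\phi)$ are exactly the $S_a$-lattices, with the same morphisms. This defines $T_a$. Assertion 1 follows from (1) at any $\ell\ne p$.

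For $a\mid b\mid n$, the order $S_b$ is the sum of those $J^i$ with $(b/a)\mid i$, so $S_b\subset S_a$. The lattices $T_b(A\otimes k_b)$ and $T_a(A)$ have the same underlying $S$-lattice $T(A\otimes k_n)$. The Frobenius of $A\otimes k_b$ is $\pi_A^{b/a}$, so $\pi_b$ acts as $\pi_a^{b/a}$. This proves assertion 2.

Weil restriction maps $\mathrm{AV}_b$ to $\mathrm{AV}_a$, because Galois conjugates of a variety over $k_b$ are isogenous to it. It is right adjoint to base extension. Under the anti-equivalences it therefore becomes the left adjoint of restriction of scalars. This adjoint is $S_a\otimes_{S_b}-$, which preserves lattices since $S_a=\bigoplus_{i<b/a}J^iS_b$ is locally free over $S_b$.

Finally, $\mathrm{Fr}:A\to A^{(p)}$ is defined over $k_a$. By Proposition 3 it identifies $T_a(A^{(p)})$ with $\mathfrak FT_a(A)$. ∎

**Example.** Let $p=3$, $n=2$ and $w=\{-3\}$. Conditions (ii)–(iv) serve only to give $D$ the right invariants, and here $C=\mathbb Q(i)$, $\varepsilon=1$ already do so. Then $G^2=-3$, and $S=\mathbb Z[i,(1+G)/2]$ has class number one. An $S_1$-structure on the lattice $S$ is right multiplication by an element of square $-3$. There are eight such elements, forming two $S^\times$-conjugacy classes. They give the two curves $y^2=x^3\pm x$ over $\mathbb F_3$, which become isomorphic over $\mathbb F_9$.

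**Remark.** Outside the ordinary case, it is necessary to fix a top field $k_n$. If $A$ is not ordinary, then $A^2\otimes k_n$ has at least $p^n+1$ subgroup schemes isomorphic to $\alpha_p$. Under any anti-equivalence $T$ with a category of lattices, they give distinct subgroups between $pT(A^2\otimes k_n)$ and $T(A^2\otimes k_n)$. So the rank must tend to infinity with $n$, whereas restriction of scalars preserves rank.

## 5. Proof of Theorem B

**Lemma 4.** For each $b\mid n$, one can decide isomorphism of $S_b$-lattices, and list the isomorphism classes of any given rank.

*Proof.* Isomorphism of lattices is simultaneous conjugacy of two tuples of integer matrices under $\mathrm{GL}_d(\mathbb Z)$. Grunewald and Segal [GS, Algorithm A] decide whether two rational vectors lie in the same orbit of an explicitly given arithmetic group acting through a rational representation. This includes our problem. For split algebras, [BHJ] gives a practical algorithm.

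It remains to produce a finite list meeting every class. We follow the usual proof of the Jordan–Zassenhaus theorem.

Write $D\otimes_KK_b=\prod M_{r_i}(\Delta_i)$ with $\Delta_i$ division algebras. The simple factors are found by factoring $f(X^{n/b})$. The indices of the $\Delta_i$, and hence the $r_i$, are known from Theorem A and (F1) over $k_b$. So matrix units can be found by search.

Compute maximal orders $\mathcal O_i\subset\Delta_i$. Put $\mathcal O=\prod M_{r_i}(\mathcal O_i)$, and choose $t\geq 1$ with $t\mathcal O\subset S_b$. Every $S_b$-lattice $M$ satisfies $t\mathcal OM\subset M\subset\mathcal OM$. It therefore suffices to list $\mathcal O$-lattices of the given rank.

Maximal orders are hereditary, so $\mathcal O_i$-lattices are direct sums of left ideals [Re, (2.44), (21.4)]. By Morita equivalence, it suffices to find a finite set meeting every left ideal class of each $\mathcal O_i$.

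Fix a $\mathbb Z$-basis of $\mathcal O_i$, of size $d$. Let $\kappa$ be the sum of the absolute values of the coefficients of the norm form, which has degree $d$. By the pigeonhole principle, a left ideal $I$ of index $\nu$ contains some $x\ne0$ whose coordinates have absolute value at most $\nu^{1/d}$. Then $[\mathcal O_i:\mathcal O_ix]\le\kappa\nu$. Hence $Ix^{-1}$ contains $\mathcal O_i$ with index at most $\kappa$. These finitely many overlattices can be listed. ∎

Next we bound the fields that matter. Fix the dimension $g$, and let $\omega$ be the least common multiple of the orders of all roots of unity of degree at most $4g^2$. It is even.

If $A$ and $B$ have dimension $g$ over $k_a$, then
$$\text{every homomorphism }\bar A\to\bar B\text{ is defined over }k_{a\omega}.\tag{3}$$
Indeed, Frobenius acts on $\mathrm{Hom}(\bar A,\bar B)$ with finite order. Its eigenvalues are quotients of a root of $h_B$ by a root of $h_A$, so they have degree at most $4g^2$.

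**Proposition 5.** Let $X/k_b$ have dimension $g$, with $\mathrm{End}(X)=\mathrm{End}(\bar X)$. Let $n$ be a multiple of $b\omega$. Then $\bar X$ has a model over $k_c$ if and only if $X\otimes k_n$ descends to $k_{\gcd(b,c)}$.

*Proof.* The "if" direction is clear. For the converse, choose $w$ so that $X\in\mathrm{AV}_b$, and put $M=T(X\otimes k_n)$.

Let $\varphi\in\mathrm{End}(\bar X)=\mathrm{End}(X)$ be the Frobenius of a model over $k_c$, and let $\Pi=\pi_X$. These commute, and we let them act on $M$ through $T$. By (2),
$$\varphi M=\mathfrak F^cM,\qquad \Pi M=\mathfrak F^bM.$$

Write $d=\gcd(b,c)=xc+yb$. The two models become isomorphic over a finite field, so $\xi=\varphi^{b/d}\Pi^{-c/d}$ has finite order. Its eigenvalues have degree at most $2g$, so $\xi^\omega=1$.

Put $\psi=\varphi^x\Pi^y$. Since $\mathfrak F$ is invertible, $\psi M=\mathfrak F^dM$. Also $\psi^{b/d}=\Pi\xi^x$, so $\psi^{n/d}=\Pi^{n/b}=\pi$. Letting $\pi_d$ act as $\psi$ makes $M$ an $S_d$-lattice. Theorem A gives the descent. ∎

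If $\mathrm{End}(\bar X)$ is commutative, every model satisfies the hypothesis of Proposition 5. In that case the minimal field of definition is unique.

*Proof of Theorem B.* Take $n=ar\omega^2$, and let $w$ consist of the $(n/a)$-th powers of the roots of the given polynomial. For items 1–3 alone, $n=2ar$ suffices.

Compute the orders $S_b$ for all $b\mid n$. By Lemma 4, list their lattices of rank $2Ng$ and compute all restriction maps between the lists. By Theorem A, the lists are the $g$-dimensional objects of the categories $\mathrm{AV}_b$, and the maps are the base extensions. The isogeny class of a lattice is read from the characteristic polynomial of $\pi_b$. This gives items 1–3.

Put $M=T_a(A)|_S$. By (3), the twists of $A$ are exactly the $S_a$-lattices whose restriction to $S$ is isomorphic to $M$. This gives item 4.

By (3) and Theorem A, the field of moduli is $k_m$ for the least $m\mid a$ with $\mathfrak F^mM\cong M$. By (3) and Proposition 5, $k_c$ is a field of definition exactly when $M$ is the restriction of an $S_d$-lattice for $d=\gcd(c,a\omega)$. In particular, all minimal fields of definition lie in $k_{a\omega}$. This gives item 5. ∎

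## 6. Proof of Theorem C

Finiteness of the set of minimal fields was just proved, and a field of definition contains the field of moduli.

For the converse, we glue a power of an elliptic curve to an auxiliary variety that has only $\pm1$ as automorphisms of finite order. The gluing forces the eigenvalues of any descent datum. We construct the auxiliary variety by perturbing Chebyshev polynomials, a method of Robinson used in [HZ].

**Lemma 6.** Let $q$ be a power of $p$, let $\ell\ne p$ be an odd prime, and let $y_1,\dots,y_d\in\mathbb F_\ell^\times$, with repetitions allowed. There is an absolutely simple ordinary $B/\mathbb F_q$ of dimension greater than one, with Frobenius $\beta$, such that:

- $\mathrm{End}^0(\bar B)=L:=\mathbb Q(\beta)$, and the only roots of unity in $L$ are $\pm1$;
- $L$ has distinct primes $\lambda_1,\dots,\lambda_d$ with residue field $\mathbb F_\ell$ and $\beta\equiv y_j\pmod{\lambda_j}$.

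*Proof.* Choose an odd prime $\ell'\equiv-1\pmod{\ell-1}$ and an odd prime $\ell''$, with $p,\ell,\ell',\ell''$ distinct. Choose lifts $\tilde y_j\in\mathbb Z_\ell^\times$ of the $y_j$ such that $\tilde y_j^2\ne q$ and the numbers $z_j=\tilde y_j+q/\tilde y_j$ are distinct. Put $Z=\prod(Y-z_j)$. Fix a large integer $k$, depending only on these choices and the analogous choices at $\ell'$ below.

Define $C_g\in\mathbb Z[Y]$ by $C_g(X+q/X)=X^g+(q/X)^g$. For $g$ a power of $\ell''$, use the Chinese remainder theorem to choose $r\in\mathbb Z[Y]$ of degree less than $2d$ such that:

(a) $r\equiv\ell''\pmod{\ell''^2}$;

(b) $r\equiv1+Y\pmod p$;

(c) $C_g+r\equiv Z\pmod{(Z^2,\ell^k)}$ in $\mathbb Z_\ell[Y]$;

(d) the analogue of (c) holds at $\ell'$, for the single residue $1$.

The coefficients of $r$ can be bounded independently of $g$. Put $Q=C_g+r$ and $h(X)=X^gQ(X+q/X)$.

On $[-2\sqrt q,2\sqrt q]$, the polynomial $C_g$ takes the values $\pm2q^{g/2}$ alternately at $g+1$ points. So for large $g$, the polynomial $Q$ is monic and has $g$ roots in the open interval. Since $C_g\equiv Y^g\pmod{\ell''}$ and $C_g(0)=0$, condition (a) makes $Q$ Eisenstein. A root $\beta$ of $h$ is thus a nonreal Weil $q$-number, quadratic over a totally real field of degree $g$. Hence $h$ is irreducible.

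By (b), $h\equiv X^{2g}+X^{g+1}+X^g\pmod p$. So $h$ is the Weil polynomial of a simple ordinary variety $B$, and $h\notin\mathbb Z[X^t]$ for all $t>1$.

By (c),
$$h(\tilde y_j)\equiv0,\qquad h'(\tilde y_j)\equiv\tilde y_j^{\,g}Z'(z_j)(1-q/\tilde y_j^2)\pmod{\ell^k}.$$
The last expression has finite valuation, independent of $g$ and $k$. As $k$ is large, Hensel's lemma gives $d$ distinct roots of $h$ in $\mathbb Z_\ell$ reducing to the $y_j$. These define the primes $\lambda_j$.

In the same way, (d) embeds $L$ in $\mathbb Q_{\ell'}$. The number of roots of unity in $L$ therefore divides $\gcd(\ell-1,\ell'-1)=2$.

By [HZ, Proposition 3], if some power of $\beta$ generates a proper subfield of $L$, then for some $t>1$ either $h\in\mathbb Z[X^t]$, or $L=\mathbb Q(\beta^t,\zeta)\ne\mathbb Q(\beta^t)$ for a root of unity $\zeta\in L$. We have excluded both possibilities. So every positive power of $\beta$ generates $L$. Hence $B$ is absolutely simple and $\mathrm{End}^0(\bar B)=L$. ∎

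Now put
$$q=p^m,\qquad \Sigma=\bigcup_i(a_i/m)\mathbb Z,\qquad \nu=12\,\mathrm{lcm}_i(a_i/m).$$
Let $\zeta$ be a primitive $\nu$-th root of unity.

### Step 1. Roots of unity that detect $\Sigma$

We claim that there are $x_1,\dots,x_d\in\mathbb Z/\nu$, with $\sum x_j=0$ and $d\equiv1\pmod m$, such that
$$\theta(a)=\sum_j\zeta^{ax_j}$$
is rational for $a\in\Sigma$ and has degree greater than $2$ for $a\notin\Sigma$.

Membership of $a$ in $\Sigma$ depends only on the order of $\zeta^a$. Since $\mathbb Q[X]/(X^\nu-1)$ is a product of cyclotomic fields, some polynomial in $\mathbb Q[X]$ of degree less than $\nu$ takes the value $0$ at $\zeta^a$ for $a\in\Sigma$, and the value $\zeta^a$ otherwise.

Add a multiple of $1+X+\dots+X^{\nu-1}$ to make all coefficients positive. This changes only the value at $1$. Then scale so that all coefficients are positive multiples of $m\nu$, and finally add $1$. Write the result as $\sum_jX^{x_j}$.

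The conditions on $\sum x_j$ and $d$ hold, and $\theta(a)\in\mathbb Q$ for $a\in\Sigma$. If $a\notin\Sigma$, then $\theta(a)$ generates $\mathbb Q(\zeta^a)$. In that case $\zeta^{12a}\ne1$, so this field has degree greater than $2$. This proves the claim.

If $a\in\Sigma$, all multiples of $a$ lie in $\Sigma$, so all power sums of the $\zeta^{ax_j}$ are rational. Hence $\prod_j(X-\zeta^{ax_j})$ is a product of cyclotomic polynomials. A block sum of their companion matrices gives
$$\gamma_a\in\mathrm{SL}_d(\mathbb Z)\text{ of finite order, with eigenvalues }\zeta^{ax_j}\qquad(a\in\Sigma).\tag{4}$$

### Step 2. The variety

Let $E/\mathbb F_q$ be an ordinary elliptic curve whose Frobenius $\alpha$ satisfies $\alpha^2-\alpha+q=0$, with $\mathrm{End}(\bar E)=O:=\mathbb Z[\alpha]$. It exists by [Wa, Theorems 4.1 and 4.2].

Let $\mu$ be the finite group generated by $\zeta$ and all roots of unity of degree at most $2d$. Choose a prime $\ell\nmid2p(4q-1)$ that splits completely in $\mathbb Q(\alpha,\mu)$, and embed this field in $\mathbb Q_\ell$. Reduction modulo $\ell$ is injective on $\mu$. It also gives a surjection $\rho:O_\ell\to\mathbb F_\ell$.

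Apply Lemma 6 with $y_j=\alpha\zeta^{x_j}\bmod\ell$. In this section $T_\ell$ denotes the Tate module. After an isogeny, we may identify $T_\ell B=\mathcal O_{L,\ell}$. We also identify $T_\ell E=O_\ell$. Reduction at the primes $\lambda_j$ gives a surjection $\chi:\mathcal O_{L,\ell}\to\mathbb F_\ell^d$.

Put $Y=B\times E^d$. Then $\mathrm{End}^0(\bar Y)=L\times M_d(\mathbb Q(\alpha))$, and $\pi_Y=(\beta,\alpha)$ is central. Let $A\to\bar Y$ be the isogeny of $\ell$-power degree with
$$T_\ell A=\{(b,v)\in\mathcal O_{L,\ell}\oplus O_\ell^d:\ \chi(b)=\rho(v)\}.$$
The variety $A$ is ordinary, and $T_\ell A$ surjects onto both summands. Put
$$t=\mathrm{diag}(\zeta^{x_1},\dots,\zeta^{x_d})\in\mathrm{SL}_d(\mathbb F_\ell).$$
For $\gamma\in\mathrm{GL}_d(\mathbb Q(\alpha))$, the definition of $T_\ell A$ and the two surjections give
$$(\pm1,\gamma)\,\pi_Y^a\,T_\ell A=T_\ell A\iff\gamma\in\mathrm{GL}_d(O_\ell)\text{ and }\rho(\gamma)=\pm t^a,\tag{5}$$
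with the same sign on both sides.

Since $t^\nu=1$, the lattice $T_\ell A$ is stable under $\pi_Y^\nu$. So $A$ has a model $A_\nu$ over $\mathbb F_{q^\nu}$ with Frobenius $\pi_Y^\nu$. This Frobenius is central, so all endomorphisms of $A$ are defined on $A_\nu$.

We will use the following consequence of (5).

> $(*)$ If $a\geq1$ and $\gamma\in\mathrm{SL}_d(\mathbb Z)$ reduces to $t^a$, then $(1,\gamma)\pi_Y^a$ is an endomorphism of $A_\nu$ with kernel $\ker\mathrm{Fr}^{ma}$.

Indeed, this element is an automorphism of every Tate module away from $p$. On $A[p^\infty]=\bar Y[p^\infty]$, it is $\pi_Y^a$ followed by an automorphism.

### Step 3. The field of moduli is $k_m$

The map $\mathrm{SL}_d(\mathbb Z)\to\mathrm{SL}_d(\mathbb F_\ell)$ is surjective. So $(*)$ with $a=1$ gives $A^{(q)}\cong A$.

Conversely, suppose that $A^{(p^c)}\cong A$ with $c\geq1$. The quotient of $A$ by its unique abelian subvariety isogenous to $\bar B$ is $\bar E^d$. Hence $(\bar E^{(p^c)})^d\cong\bar E^d$.

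In $O$ we have $(p)=\mathfrak f\,\bar{\mathfrak f}$ with $\mathfrak f=(p,\alpha)\ne\bar{\mathfrak f}$. The endomorphisms of $\bar E$ that factor through $\mathrm{Fr}^c$ form the ideal $\mathfrak f^c$. Applying $\mathrm{Hom}(-,\bar E)$ gives $(\mathfrak f^c)^{\oplus d}\cong O^d$. Taking determinants shows that $\mathfrak f^{cd}$ is principal.

The class of $\mathfrak f$ has order exactly $m$. To see this, note that $\mathfrak f^m=(\alpha)$. Also, the norm of $x+y\alpha$ is $x^2+xy+qy^2$, so elements of norm less than $q$ lie in $\mathbb Z$. Such elements cannot generate a positive power of $\mathfrak f$.

Thus $m\mid cd$. Since $d\equiv1\pmod m$, we get $m\mid c$. So the field of moduli is $k_m$, and every finite field of definition has the form $\mathbb F_{q^a}$.

### Step 4. If $A$ has a model over $\mathbb F_{q^a}$, then $a\in\Sigma$

Let $\varphi\in\mathrm{End}(A)$ be the Frobenius of such a model. The model becomes isomorphic to $A_\nu$ over a finite field, and $\pi_Y$ is central. So $\varphi\pi_Y^{-a}$ has finite order. By Lemma 6, it equals $(\pm1,\gamma)$ with $\gamma\in\mathrm{GL}_d(\mathbb Q(\alpha))$ of finite order.

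Since $\varphi$ has $p$-power degree, $\varphi T_\ell A=T_\ell A$. So (5) gives $\rho(\gamma)=\pm t^a$. The eigenvalues of $\gamma$ have degree at most $2d$, so they lie in $\mu$. Reduction is injective on $\mu$, so they are exactly the numbers $\pm\zeta^{ax_j}$. Therefore
$$\theta(a)=\pm\mathrm{tr}\,\gamma\in\mathbb Q(\alpha).$$
Step 1 forces $a\in\Sigma$.

### Step 5. The model $A_\nu$ descends to every $k_{a_i}$

Let $a=a_i/m$, so that $a\in\Sigma$ and $a\mid\nu$. Consider the matrix $\gamma_a$ of (4). Its reduction modulo $\ell$ is diagonalizable, because $\gamma_a^\nu=1$ and $\nu\mid\ell-1$. It has the same eigenvalues as $t^a$, so the two matrices are conjugate in $\mathrm{GL}_d(\mathbb F_\ell)$.

All diagonal matrices commute with $t^a$, so we may choose the conjugating matrix in $\mathrm{SL}_d(\mathbb F_\ell)$ and lift it to $\mathrm{SL}_d(\mathbb Z)$. We obtain a conjugate $\gamma$ of $\gamma_a$ with
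$$\gamma\equiv t^a\pmod\ell,\qquad \gamma^{\nu/a}=1.$$
By $(*)$, the endomorphism $\varphi=(1,\gamma)\pi_Y^a$ has kernel $\ker\mathrm{Fr}^{ma}$. It satisfies $\varphi^{\nu/a}=\pi_Y^\nu$. By Lemma 1, $A_\nu$ descends to $\mathbb F_{q^a}=k_{a_i}$.

Steps 3–5 show that $A$ and its model $A_\nu$ have all the properties in Theorem C. ∎
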